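\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\va}{\mathbf a}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sums of two squares and Hecke eigenvalues]{The additive problem for sums of two squares and Hecke eigenvalues on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the known uniform bounds for the error term in $\sum_{n\le x}r(n)r(n+m)$. The Kim--Sarnak exponent $7/64$ in the estimate of Assing and Humphries is replaced by a number smaller than $1/10$. For shifts without a large prime factor we obtain unconditionally the bound that follows from the Ramanujan--Petersson conjecture.
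\end{abstract}

\maketitle

\section{Introduction}

Let $r(n)$ count the pairs $(a,b)\in\Z^2$ with $a^2+b^2=n$. This paper is about the size of
\[
 E(x,m)=\sum_{0\le n\le x}r(n)r(n+m)-\frac{8x}{m}\sum_{d\mid m}(-1)^{m+d}d
\]
when $x\ge1$ and $m\in\Z^+$ are both allowed to grow. Throughout we write
\[
 X=x(x+m).
\]

The main term goes back to Estermann \cite{Es}, and spectral theory gives $E(x,m)=O(x^{2/3})$ for fixed $m$ \cite{Iw,Ch1}. The dependence on $m$ comes from the Hecke eigenvalues $\lambda_j(m)$ of the Maass forms of levels $1$ and $2$. Under the Ramanujan--Petersson conjecture, Chamizo \cite[Cor.\,1.2]{Ch2} obtained
\begin{equation}\label{RP}
 E(x,m)\ll m^\epsilon X^{1/3}.
\end{equation}
The best bound towards that conjecture is $\lambda_j(m)\ll m^{\theta+\epsilon}$ with $\theta=7/64$, due to Kim and Sarnak. With this value the main theorem of \cite{Ch2} yields \eqref{RP} for $m\le x^{64/117}$. Recently Assing and Humphries \cite[Th.\,1.3]{AH} proved, at Heegner points, a fourth moment conjecture from \cite{Ch1}, and deduced
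\begin{equation}\label{AH}
 m^{-\epsilon}E(x,m)\ll X^{1/3}+X^{1/4}\min\big(x^{1/4},m^{(1+4\theta)/8}\big),
\end{equation}
where $(1+4\theta)/8=23/128=0.17968\dots$ To our knowledge this is the strongest result so far. It matches Meurman's bound \cite{Me} for the additive divisor problem, and it gives \eqref{RP} for $m\le x^{64/69}$.

We lower the exponent of $m$ without any new bound for individual eigenvalues.

\begin{theorem}\label{main}
Let $\kappa=595/3408=0.17458\dots$ For every $\epsilon>0$, $x\ge1$ and $m\in\Z^+$,
\[
 m^{-\epsilon}E(x,m)\ll X^{1/3}+X^{1/4}\min\big(x^{1/4},m^{\kappa}\big).
\]
\end{theorem}

This is \eqref{AH} with $169/1704<1/10$ in place of $7/64$. It saves a power over \eqref{AH} for $m\asymp x^\alpha$ whenever $64/69<\alpha<852/595$. More can be said when $m$ is far from being prime.

\begin{theorem}\label{mainP}
Let $P$ be the largest prime factor of $m$, with $P=1$ if $m=1$. In Theorem~\ref{main} one can replace $m^\kappa$ by $m^{1/8}P^{7/128}$. If $P\ge m^{3/4}$, one can also replace it by $(m/P)^{7/64}P^\kappa$.
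\end{theorem}

\begin{corollary}\label{cor}
The bound \eqref{RP} holds unconditionally in each of these cases:
\begin{enumerate}
\item[(a)] $m\le x^{568/595}$, in particular if $m\le x^{20/21}$;
\item[(b)] $m\le x$ and $P\le x^{7/8}$;
\item[(c)] $P\le (x^2/m)^{16/21}$.
\end{enumerate}
Moreover $E(x,m)\ll m^\epsilon X^{1/3}P^{7/128}$ for all $x$ and $m$.
\end{corollary}

We do not prove \eqref{RP} for every $m$; the last section says what is missing. The source of Theorem~\ref{main} is the following mean value estimate.

\begin{theorem}\label{hecke}
Let $q\in\{1,2\}$, $(m,q)=1$ and $T\ge1$. Summing over a Hecke basis of Maass cusp forms for $\Gamma_0(q)$, we have for every $\epsilon>0$
\[
 \M(m,T):=\sum_{T\le t_j<2T}|\lambda_j(m)|^2\ll (mT)^\epsilon\big(T^2+Tm^{2\kappa}\big).
\]
\end{theorem}

The Kuznetsov formula and the Kim--Sarnak bound give this with $23/64$ instead of $2\kappa$. They leave open the possibility that most forms with $t_j\asymp m^{9/64}$ have $|\lambda_j(m)|$ close to $m^{7/64}$. We exclude it by bounding a sixteenth moment of $\lambda_j(m)$, using a large sieve for symmetric fourth power lifts in which both the spectral parameter and the index of the coefficients lie in short intervals.

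\section{Preliminary results}

Here we collect the results that we take from the literature. From now on $\theta=7/64$ and $q\in\{1,2\}$. The value of $\epsilon$ may change from line to line, and implied constants may depend on it.

Let $\{u_j\}$ be an orthonormal Hecke basis of Maass cusp forms for $\Gamma_0(q)$, with Laplace eigenvalues $1/4+t_j^2$. Put $z_1=i$, $z_2=(i-1)/2$ and, for $(m,q)=1$,
\[
 \mathcal S(m,T)=\sum_{T\le t_j<2T}|\lambda_j(m)|\,|u_j(z_q)|^2 .
\]
Let $A(x,m)$ be the number of integer solutions of $a^2+b^2-c^2-d^2=m$ with $c^2+d^2\le x$, $2\mid a-c$ and $2\mid b-d$. Define $\mathcal E_1(x,m)=A(4x,4m)-24\sigma(m)x/m$, and $\mathcal E_2(x,m)=E(x,m)$ for $m$ odd. The next statement is contained in Lemma~2.1, Proposition~2.2 and Lemma~3.3 of \cite{Ch2} and in the last proof of \S3 there.

\begin{proposition}\label{spec}
If $2^k$ is the exact power of $2$ dividing $m$, then
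\begin{equation}\label{even}
 E(x,m)\ll \big|\mathcal E_2(x/2^k,m/2^k)\big|+\sum_{2\le i\le k}\big|\mathcal E_1(x/2^i,m/2^i)\big|.
\end{equation}
For $x\ge1$, $(m,q)=1$, $T_0=\max\big(1,(m/x)^{1/2}\big)$ and $0<\Delta<T_0^{-1}$,
\[
 m^{-\epsilon}\mathcal E_q(x,m)\ll \Delta X^{1/2}+x^{1/2}\log(2x)
 +X^{1/4}\sum_{T}\frac{\mathcal S(m,T)+T^2}{(T+T_0)^{3/2}(1+\Delta T)^{3/2}},
\]
where $T\ge1$ runs over the powers of $2$.
\end{proposition}

\begin{lemma}[{\cite[Th.\,1.2]{AH}}]\label{fourth}
We have $\sum_{T\le t_j<2T}|u_j(z_q)|^4\ll T^{2+\epsilon}$. Hence $\mathcal S(m,T)\ll T^{1+\epsilon}\M(m,T)^{1/2}$.
\end{lemma}

Let $\F=\F_q(T)$ be the set of Maass newforms $\phi$ of level $q$ with $T\le t_\phi<2T$. Each newform accounts for at most two of the $u_j$, so it suffices to bound $\M(m,T)$ with the sum taken over $\F$. By Weyl's law $\#\F\ll T^2$, and $O(T^{1+\epsilon})$ of the $t_\phi$ lie in any interval of length one \cite[Ch.\,11]{Iw}.

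\begin{lemma}
For $(m,q)=1$ and complex numbers $c_n$ supported on $(n,q)=1$,
\begin{gather}
 |\lambda_\phi(m)|\le\tau(m)m^{\theta},\label{KS}\\
 \M(m,T)\ll (mT)^\epsilon\big(T^2+m^{1/2}\big),\label{Kuz}\\
 \sum_{\phi\in\F}\Big|\sum_{n\le N}c_n\lambda_\phi(n)\Big|^2\ll (NT)^\epsilon(T^2+N)\sum_{n\le N}|c_n|^2.\label{DI}
\end{gather}
\end{lemma}

These are \cite[App.\,2]{Kim}, \cite[Lemma~2.4]{Ch2} and \cite[Th.\,2]{DI}. In the last one the harmonic weights are removed with $L(1,\sym^2\phi)\ll T^\epsilon$.

\smallskip
Let $\nu\in\{2,4\}$. The lift $\sym^\nu\phi$ is a self-dual automorphic representation of $\mathrm{GL}_{\nu+1}$ \cite{GJ,Kim}. It is cuspidal unless $\phi$, $\sym^2\phi$ or $\sym^3\phi$ is fixed by a nontrivial twist of finite order \cite{KS}. At every prime these three are unramified or an unramified twist of the Steinberg representation. The twisting character would therefore be unramified at all primes, hence trivial, so $\sym^\nu\phi$ is cuspidal. We write $A_\phi(n)$ for the Dirichlet coefficients of $L(s,\sym^\nu\phi)$ and put
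\[
 L(s;\phi,\phi')=L(s,\sym^\nu\phi\times\sym^\nu\phi'),\qquad
 \chi(s)=\pi^{s-1/2}\frac{\Gamma((1-s)/2)}{\Gamma(s/2)}.
\]

\begin{lemma}\label{RS}
Let $\nu\in\{2,4\}$ and $\phi,\phi'\in\F$.
\begin{enumerate}
\item[(a)] $L(s;\phi,\phi')$ has polynomial growth in vertical strips. It is entire except for a simple pole at $s=1$ when $\sym^\nu\phi\cong\sym^\nu\phi'$. For $\nu=2$ this happens only if $\phi=\phi'$.
\item[(b)] $L(s;\phi,\phi')=\gamma(s;2t_\phi,2t_{\phi'})L(1-s;\phi,\phi')$, where
\[
 \gamma(s;t,t')=\varepsilon_0Q^{1/2-s}\prod_{|a|,|b|\le\nu/2}\chi(s+iat+ibt')
\]
and the constants $|\varepsilon_0|=1$ and $Q\ge1$ depend only on $q$ and $\nu$.
\item[(c)] There are vectors $\va_\phi(n)$, in a real Euclidean space depending only on $n$, $q$ and $\nu$, such that
\[
 L(s;\phi,\phi')=\sum_{n\ge1}\langle\va_\phi(n),\va_{\phi'}(n)\rangle n^{-s}\qquad(\Re s>1).
\]
If $(n,q)=1$, a fixed coordinate of $\va_\phi(n)$ equals $A_\phi(n)$.
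\item[(d)] $L(1+\epsilon;\phi,\phi)$ and $\Res_{s=1}L(s;\phi,\phi)$ are $O(T^\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the standard properties of Rankin--Selberg $L$-functions, see \cite[\S2 and Appendix]{RS}. The last assertion of (a) follows from \cite[Th.\,4.1.2]{Ra}, because a twist taking $\phi$ to $\phi'$ is again unramified at all primes. Since $\nu$ is even, the archimedean component of $\sym^\nu\phi$ is induced from the characters $|\cdot|^{2iat_\phi}$, $|a|\le\nu/2$, whatever the parity of $\phi$. For $q=2$ its component at $2$ is the Steinberg representation for every $\phi$. This gives the shape of $\gamma$.

For $p\nmid q$ let $\va_\phi(p^k)$ be the vector of Schur polynomials, indexed by the partitions of $k$, evaluated at the Satake parameters of $\sym^\nu\phi$. Its entries are real, and the partition $(k)$ gives $A_\phi(p^k)$. Cauchy's identity gives the Euler factor at $p$. For $p=q=2$ the Euler factor is $\prod_{i=0}^\nu(1-2^{-s-i})^{-1}$ for all pairs, and we take the square roots of its coefficients. Tensor products over the primes give (c). Part (d) is due to Li \cite[Th.\,2]{Li}.
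\end{proof}

\section{Proof of the main results}

We call $\G\subset\F$ \emph{$\nu$-separated} if the lifts $\sym^\nu\phi$, $\phi\in\G$, are pairwise non-isomorphic. Thus $\F$ itself is $2$-separated. For $Y\ge1$ define
\begin{equation}\label{K}
 K_y(t,t')=\frac1i\int_{\Re s=\beta}e^{s^2/Y^2}y^s\gamma(s;t,t')\,ds ,
\end{equation}
which does not depend on $\beta<1$. Given $N\ge1$, we use the weight
\[
 \omega(n)=\exp\Big(-\frac{Y^2}{4}\log^2\frac nN\Big)=\frac1{i\sqrt\pi\,Y}\int_{\Re s=2}e^{s^2/Y^2}\Big(\frac Nn\Big)^sds .
\]
Let $\G$ be $\nu$-separated and let $c_\phi$, $\phi\in\G$, be real numbers with $\|c\|^2=\sum c_\phi^2$. Opening the square, moving the integral to $\Re s=-1$ and applying Lemma~\ref{RS}, we get
\begin{multline}\label{dual}
 \sum_{n}\omega(n)\Big\|\sum_{\phi}c_\phi\va_\phi(n)\Big\|^2
 =O\Big(\frac{NT^\epsilon}{Y}\|c\|^2\Big)\\
 +\frac1{\sqrt\pi\,Y}\sum_n\frac1n\sum_{\phi,\phi'}c_\phi c_{\phi'}
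 \langle\va_\phi(n),\va_{\phi'}(n)\rangle K_{nN}(2t_\phi,2t_{\phi'}).
\end{multline}
The case $Y=1$ gives a large sieve of the type introduced by Duke and Kowalski \cite{DK}.

\begin{lemma}\label{basic}
Let $\G$ be $\nu$-separated, and suppose that
\[
 \prod_{|a|,|b|\le\nu/2}\big(1+|at_\phi+bt_{\phi'}|\big)\le C\qquad\text{for all }\phi,\phi'\in\G.
\]
Then for $M\ge1$
\[
 \sum_{n\le M}\Big\|\sum_{\phi\in\G}c_\phi\va_\phi(n)\Big\|^2\ll (MT)^\epsilon\big(M+\min(M,C^{1/2})\,\#\G\big)\|c\|^2 .
\]
\end{lemma}

\begin{proof}
Cauchy's inequality and Lemma~\ref{RS}(d) give the bound with $M\,\#\G$. For the other one, apply \eqref{dual} with $Y=1$ and with $N\le M$ running over the powers of $2$. Taking $\beta=-\epsilon$ in \eqref{K}, Stirling's formula gives $K_y\ll y^{-\epsilon}C^{1/2}T^{O(\epsilon)}$. The sum over $n$ is then controlled by Lemma~\ref{RS}(d), and $(\sum|c_\phi|)^2\le\|c\|^2\#\G$.
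\end{proof}

We need two special cases. For $\nu=2$ we have $C\ll T^8$, so the bracket is $O(M+T^6)$. If $\nu=4$ and all the $t_\phi$ lie in an interval of length one, then $C\ll T^{20}$ and $\#\G\ll T^{1+\epsilon}$. As $\min(M,T^{10})\le M^{1/4}T^{15/2}$, in this case
\begin{equation}\label{unit}
 \sum_{n\le M}\Big\|\sum_{\phi\in\G}c_\phi\va_\phi(n)\Big\|^2\ll (MT)^\epsilon\big(M+M^{1/4}T^{17/2}\big)\|c\|^2 .
\end{equation}

The fourth power lift does not determine a general form up to twist: icosahedral Galois representations show the obstruction. The following substitute is enough.

\begin{lemma}\label{fibre}
$\F$ is the union of a set with $O(T^{9/5+\epsilon})$ elements and $O(T^\epsilon)$ sets that are $4$-separated.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Define polynomials $C_k$ by $C_k(2\cos\alpha)=\sin((k+1)\alpha)/\sin\alpha$, so that $\lambda_\phi(p^k)=C_k(\lambda_\phi(p))$ for odd $p$. The polynomial $R=C_{10}-2C_4$ equals $1$ at the zeros $2\cos(k\pi/5)$ of $C_4$ and at the zeros $\pm1$ of $C_2$. Hence there is $c_0>0$ such that $R(z)\ge1/2$ for every real $z$ with $C_4(z)=0$ or $|C_2(z)|<c_0$. Also $R\ge-B$ on $\R$ for some $B>0$.

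Let $\mathcal P$ be the set of primes in $(T^{1/5},2T^{1/5}]$. Call $p\in\mathcal P$ \emph{good} for $\phi$ if $\lambda_\phi(p^4)\ne0$ and $|\lambda_\phi(p^2)|\ge c_0$. If the proportion of good primes is less than $1/(4B+2)$, then
\[
 \sum_{p\in\mathcal P}\big(\lambda_\phi(p^{10})-2\lambda_\phi(p^4)\big)\ge\tfrac14\#\mathcal P .
\]
By \eqref{DI} this happens for $O(T^{2+\epsilon}/\#\mathcal P)$ forms, and these make up the first set.

Fix any other $\phi$, and let $h$ be the number of $\phi'\in\F$ with $\sym^4\phi'\cong\sym^4\phi$. It suffices to show that $h\ll T^\epsilon$. For such a $\phi'$ and $p\in\mathcal P$ put $z=\lambda_\phi(p^2)-1$ and $z'=\lambda_{\phi'}(p^2)-1$. Comparing Satake parameters gives $\{z,z^2-2\}=\{z',z'^2-2\}$. If $z\ne z'$, then $z'=z^2-2$ and $z=z'^2-2$. Subtracting, $z+z'=-1$, and so $\lambda_\phi(p^4)=z^2+z-1=0$. Therefore $\lambda_{\phi'}(p^2)=\lambda_\phi(p^2)$ at every good prime.

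There are $\gg T^{6-\epsilon}$ products $n$ of $30$ distinct good primes, all of them $O(T^6)$. At each such $n$ the symmetric squares of the $h$ forms have the same coefficient, of modulus at least $c_0^{30}$. Lemma~\ref{basic} with $\nu=2$ and $c_{\phi'}=1$ gives $h^2T^{6-\epsilon}\ll hT^{6+\epsilon}$.
\end{proof}

For large $Y$ the kernel $K_y$ oscillates in $t$ and $t'$, and we shall bound it as an operator. We use the following forms of the estimates of H\"ormander \cite{Ho} and of Pan and Sogge \cite{PS}. A proof is included because we need uniformity in the phase.

\begin{lemma}\label{osc}
Fix $c>0$. Let $\lambda,\mu\ge1$ and let $\Phi(\xi,\eta,\zeta)$ be real and smooth on $[-c,c]^3$. Put
\[
 f=\lambda^{-1}\Phi_\xi,\qquad g=\mu^{-1}\Phi_\eta,\qquad J=f_\xi g_\zeta-f_\zeta g_\xi,
\]
and assume that the derivatives of positive order of $f$ and $g$ are $O(1)$. There is $\rho>0$, depending only on $c$ and on these bounds, with the following property. If $G$ is supported in $[-\rho,\rho]^3$ and $G$ and its derivatives are $O(1)$, then the operator on $L^2(\R)$ with kernel $\int Ge^{i\Phi}d\xi$ has norm
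\begin{enumerate}
\item[(i)] $O\big((\lambda\mu)^{-1/2}\big)$, if $|J|\ge c$ at the origin;
\item[(ii)] $O(\lambda^{-5/6})$, if $\lambda=\mu$ and at the origin $|f_\xi|,|J_\eta|,|J_\zeta|\ge c$ and $|J|,|f_\eta|,|f_\zeta|\le\rho$.
\end{enumerate}
Only finitely many derivatives are involved.
\end{lemma}

\begin{proof}
(i) The operator composed with its adjoint has, at $(\eta+h,\eta)$, the kernel
\[
 \iiint G(\xi+w,\eta+h,\zeta)\overline{G(\xi,\eta,\zeta)}\,e^{i(\lambda w\tilde f+\mu h\tilde g)}\,d\xi\,d\zeta\,dw,
\]
where $\tilde f=\int_0^1f(\xi+sw,\eta+sh,\zeta)\,ds$ and $\tilde g$ is defined likewise. The Jacobian matrix of $(\tilde f,\tilde g)$ in $(\xi,\zeta)$ differs by $O(\rho)$ from that of $(f,g)$ at the origin. For small $\rho$ the gradient of the phase in $(\xi,\zeta)$ is thus $\gg D:=\lambda|w|+\mu|h|$, and its higher derivatives are $O(D)$. Three integrations by parts bound the integral over $\xi$ and $\zeta$ by $O((1+D)^{-3})$. The integral of this over $w$ and $h$ is $O((\lambda\mu)^{-1})$, and Schur's test applies.

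(ii) If $|f|\ge\rho$ throughout $[-\rho,\rho]^3$, one integration by parts shows that the kernel is $O(\lambda^{-1})$. Otherwise $f$ has a unique zero $\xi^*(\eta,\zeta)=O(\rho)$ for each $(\eta,\zeta)\in[-\rho,\rho]^2$. By stationary phase the kernel is
\[
 \lambda^{-1/2}G^*(\eta,\zeta)e^{i\lambda\Theta(\eta,\zeta)}+O(\lambda^{-3/2}),\qquad \lambda\Theta=\Phi(\xi^*,\eta,\zeta),
\]
where $G^*$ is supported in $[-\rho,\rho]^2$ and has bounded derivatives. We have $\Theta_{\eta\zeta}=J/f_\xi$, evaluated at $\xi^*$. Since $J$, $\xi^*_\eta=-f_\eta/f_\xi$ and $\xi^*_\zeta=-f_\zeta/f_\xi$ are $O(\rho)$, both partial derivatives of $\Theta_{\eta\zeta}$ are $\gg1$ in modulus. It remains to show that the kernel $G^*e^{i\lambda\Theta}$ has norm $O(\lambda^{-1/3})$.

Split $G^*$ smoothly into a part with $\Theta_{\eta\zeta}\ll\lambda^{-1/3}$ and dyadic parts with $\pm\Theta_{\eta\zeta}\asymp d\ge\lambda^{-1/3}$. The first part has norm $O(\lambda^{-1/3})$ by Schur's test. Compose any other part with its adjoint. The kernel at $(\eta+h,\eta)$ is an integral over a $\zeta$-interval of length $O(d)$, and the $k$-th derivative of its amplitude is $O(d^{-k})$. Because $\Theta_{\eta\zeta}$ is monotonic in $\eta$, the first derivative of its phase has size $\asymp\lambda d|h|$. The higher ones are $O(\lambda|h|)$. So this kernel is $O\big(d(1+\lambda d^2|h|)^{-2}\big)$, and the part has norm $O((\lambda d)^{-1/2})$. Summing over $d$ finishes the proof.
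\end{proof}

\begin{lemma}\label{kernel}
Let $\nu=4$, $1\le U\le Y\le T^{0.99}$ and $y\ge1$. Let $I'\subset[2T,5T]$ be an interval of length at most $3U$. For $k,l\in\{0,1\}$, the operator on $L^2(I')$ with kernel $\partial_t^k\partial_{t'}^lK_y(t,t')$ has norm
\[
 \ll T^\epsilon\min\big(T^{10}(Y^{7/2}+U^{11/3}),\ y^{3/4}T^{-5}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is large. In \eqref{K} put $s=\beta+iv$ with $\beta\in\{0,3/4\}$. Fix a smooth real odd function $\psi$ with $\psi(u)=u\log(|u|/2\pi e)$ for $|u|\ge1$. By Stirling's formula, $\chi(\beta+iu)$ and its first two derivatives each have the form $h(u)e^{-i\psi(u)}$ with $h^{(n)}(u)\ll_n(1+|u|)^{1/2-\beta-n+\epsilon}$. Hence the kernel is $y^\beta$ times a sum of $O(1)$ integrals
\[
 \int_\R e^{(\beta+iv)^2/Y^2}\prod_{|a|,|b|\le2}h_{a,b}(v+at+bt')\,e^{i\Phi}\,dv,
\]
with functions $h_{a,b}$ of this kind and
\[
 \Phi=v\log(y/Q)-\sum_{|a|,|b|\le2}\psi(v+at+bt').
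\]

\emph{Decomposition.} Put $\delta=t-t'$. With a smooth dyadic partition we restrict to $1+|v|+|\delta|\asymp V$, where $V\ge1$. As $|\delta|\le3Y$, the Gaussian factor lets us discard $V>YT^\epsilon$. The twenty forms $v+at+bt'$ with $a+b\ne0$ then have size $\asymp T$. The other five are $v+a\delta$, $|a|\le2$. A further smooth partition leaves $O(\log^2T)$ pieces of two types.
\begin{enumerate}
\item[(I)] $|v+a\delta|\ge|\delta|/10$ for all $a$. Here we put $u=v$ and $W=V$.
\item[(II$_a$)] The form $u=v+a\delta$ satisfies $|u|\le|\delta|/5$ and $1+|u|\asymp W$, with $1\le W\ll V$.
\end{enumerate}
In both types the product of the five numbers $1+|v+a\delta|$ is $\asymp V^4W$. So the amplitude is $O(T^\epsilon\Lambda)$, where $\Lambda=(T^{20}V^4W)^{1/2-\beta}$. We claim that a piece has norm
\begin{equation}\label{piece}
 \ll T^\epsilon y^\beta\Lambda\times
 \begin{cases}V^{7/6}&\text{in type (I) with }V\ll U,\\ V&\text{otherwise.}\end{cases}
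\end{equation}
With $\beta=0$ this gives the first bound of the lemma. With $\beta=3/4$ it gives the second, because then $\Lambda V\le T^{-5}$ always and $\Lambda V^{7/6}\le T^{-5}$ in type (I).

If $W\ll1$, the kernel of the piece is $O(T^\epsilon y^\beta\Lambda)$ and is supported on $\delta\ll V$, so \eqref{piece} follows from Schur's test. Assume that $W$ is large. In the variables $(u,t,t')$, cut the piece smoothly into boxes whose sides are small constant multiples of $W,V,V$, keeping those that meet $t,t'\in I'$. Each $t$ and each $t'$ lies in the projection of $O(1)$ boxes. By Cauchy's inequality it is enough to treat one box. Around its centre write
\[
 (u,t,t')=(u_0+W\xi,\ t_0+V\eta,\ t_0'+V\zeta).
\]
The derivatives of the amplitude in $(\xi,\eta,\zeta)$, up to any fixed order, are $O(T^\epsilon\Lambda)$. The norm we want is $WV$ times the norm in the new variables.

\emph{The phase.} We apply Lemma~\ref{osc} with $\lambda=W$. We take $\mu=W$ in type (II$_0$) and $\mu=V$ otherwise. Then $f=\Phi_u$ and $g=(V/\mu)\Phi_t$, where $\Phi_t$ is taken with $u$ fixed. Up to additive constants, $\Phi_u$ and $\Phi_t$ are linear combinations of the functions $\log|v+at+bt'|$. The derivatives of positive order of these in $(\xi,\eta,\zeta)$ are $O(1)$, and they are $O(V/T)$ if $a+b\ne0$. In type (II$_0$) we must absorb the extra factor $V/W$ in $g$. There we pair $(a,b)$ with $(-a,-b)$:
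\[
 \Phi_t=-\sum_{a=1}^2\sum_{|b|\le2}a\log\Big|\frac{at+bt'+v}{at+bt'-v}\Big| .
\]
Each term, with its derivatives in $(\xi,\eta,\zeta)$, is $O(W/V)$ if $a+b=0$ and $O(W/T)$ otherwise. So in every case the derivatives of positive order of $f$ and $g$ are bounded, and the twenty large forms contribute $O(V/T)$ to them.

Let $S_n=\sum_{|a|\le2}a^n/(v+a\delta)$. The Hessian determinant of $\sum_a\psi(v+a\delta)$ is $H=S_0S_2-S_1^2$, both in $(v,\delta)$ and in $(u,\delta)$. From $vS_0+\delta S_1=5$ and $vS_1+\delta S_2=0$ we get
\[
 H=-\frac{5S_1}{\delta}=\frac{10(5v^2-8\delta^2)}{(v^2-\delta^2)(v^2-4\delta^2)},
 \qquad
 J=-\frac{WV^2}{\mu}H+O\Big(\frac VT\Big).
\]
The last formula can be differentiated in $(\xi,\eta,\zeta)$.

In type (II$_a$) we have $|5v^2-8\delta^2|\asymp V^2$, since $6/5<\sqrt{8/5}<9/5$. Thus $|H|\asymp V^{-2}$ if $a=0$, and $|H|\asymp(WV)^{-1}$ if $a\ne0$. In both cases $|J|\gg1$. Lemma~\ref{osc}(i) gives the factor $WV(\lambda\mu)^{-1/2}\ll V$, as claimed.

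In type (I), consider first a box centred on $5v^2=8\delta^2$. It has $|\delta|\asymp V$, so it occurs only if $V\ll U$. At its centre $S_1=H=0$, $S_0=5/v$ and $|\partial H/\partial\delta|\asymp V^{-3}$. Hence $J,f_\eta,f_\zeta=O(V/T)$ and $|f_\xi|,|J_\eta|,|J_\zeta|\gg1$ there. Lemma~\ref{osc}(ii) gives the factor $V^2V^{-5/6}=V^{7/6}$. Boxes of this kind cover the region $|5v^2-8\delta^2|\le c_1V^2$ for some absolute $c_1>0$. Outside it $|J|\gg1$, and Lemma~\ref{osc}(i), applied to smaller boxes, gives the factor $V$. This proves \eqref{piece}.
\end{proof}

We can now bound a single coefficient of $\sym^4\phi$ on average.

\begin{proposition}\label{sieve}
Let $\nu=4$, let $\G\subset\F$ be $4$-separated and let $1\le U\le Y\le T^{0.99}$. For every $N\in\Z^+$ coprime to $q$,
\[
 \sum_{\phi\in\G}A_\phi(N)^2\ll\frac{T^{1+\epsilon}}{UY}\Big(N+N^{3/4}T^{7/2}+T^{10}\big(Y^{7/2}+U^{11/3}\big)\Big).
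\]
\end{proposition}

\begin{proof}
Denote the expression in the large brackets by $\Omega$. Cover $[T,2T]$ by $O(T/U)$ subintervals $I$ of length $U$. It suffices to prove the bound $T^\epsilon\Omega/Y$ when all the $t_\phi$ lie in one $I$. We show that the right side of \eqref{dual} is $O(T^\epsilon\Omega\|c\|^2/Y)$. For $c_\phi=A_\phi(N)$, the term $n=N$ on the left is at least $\|c\|^4$, and the result follows.

Taking $\beta=-1$ in \eqref{K} gives $K_y\ll y^{-1}T^{39}$, so the terms with $n>T^{50}$ are negligible. Let $w_0$ be the indicator function of $[0,1]$ and put $w_1(t)=(t-1)w_0(t)$. Every $C^1$ function $F$ satisfies
\[
 F(t_0)=\int\big(F(t)w_0(t-t_0)+F'(t)w_1(t-t_0)\big)\,dt .
\]
Apply this in both variables of $K_{nN}$, and put
\[
 I'=2I+[0,1],\qquad \mathbf z_{k,n}(t)=\sum_\phi c_\phi w_k(t-2t_\phi)\va_\phi(n).
\]
The sum over $\phi,\phi'$ in \eqref{dual} becomes
\[
 \sum_{k,l\in\{0,1\}}\int_{I'}\int_{I'}\partial_t^k\partial_{t'}^lK_{nN}(t,t')\,
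 \langle\mathbf z_{k,n}(t),\mathbf z_{l,n}(t')\rangle\,dt\,dt'.
\]
For fixed $t$ only the forms with $2t_\phi\in[t-1,t]$ appear in $\mathbf z_{k,n}(t)$. So \eqref{unit} gives, for $M\le T^{50}$,
\[
 \sum_{n\le2M}\int\|\mathbf z_{k,n}(t)\|^2dt\ll T^\epsilon\big(M+M^{1/4}T^{17/2}\big)\|c\|^2 .
\]
We use Lemma~\ref{kernel} in each coordinate. The terms with $M\le n<2M$ contribute to \eqref{dual}
\[
 \ll\frac{T^\epsilon\|c\|^2}{Y}\big(1+M^{-3/4}T^{17/2}\big)
 \min\big(T^{10}(Y^{7/2}+U^{11/3}),\,(MN)^{3/4}T^{-5}\big).
\]
Take the first entry of the minimum with the summand $1$, and the second entry with $M^{-3/4}T^{17/2}$. The result is $O(T^\epsilon\Omega\|c\|^2/Y)$, and there are $O(\log 2T)$ dyadic values of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
Let $T_1=m^{257/1704}$, so that $m^{1/2}=T_1m^{2\kappa}$. If $T\ge T_1$, the result follows from \eqref{Kuz}. If $T\le m^{1/8}$, it follows from \eqref{KS}, since $1/8+7/32<2\kappa$. Assume then that $m^{1/8}<T<T_1$, and decompose $\F$ as in Lemma~\ref{fibre}. By \eqref{KS} the first set contributes
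\[
 \ll m^\epsilon T^{9/5}m^{7/32}\le m^\epsilon TT_1^{4/5}m^{7/32}\le Tm^{0.34+\epsilon},
\]
and $0.34<2\kappa$.

Let $\G$ be one of the $4$-separated sets and let $\phi\in\G$. For $p^e\,\|\,m$ let $\alpha_p^{\pm1}$ be the Satake parameters of $\phi$, with $|\alpha_p|\ge1$. Then $|\lambda_\phi(p^e)|\le(e+1)|\alpha_p|^e$. If $|\alpha_p|>1$, then $\alpha_p$ is real, all the parameters of $\sym^4\phi$ at $p$ are positive, and $A_\phi(p^{2e})\ge\alpha_p^{8e}$. Multiplying over these primes, we obtain
\[
 |\lambda_\phi(m)|^{16}\le\tau(m)^{16}\sum_{d\mid m}A_\phi(d^2)^2 .
\]
Apply Proposition~\ref{sieve} with $N=d^2$, $U=T^{483/514}$ and $Y=T^{506/514}$. Then $Y^{7/2}=U^{11/3}=T^{1771/514}$, and
\[
 m^{-\epsilon}\sum_{\phi\in\G}|\lambda_\phi(m)|^{16}\ll m^2T^{-475/514}+m^{3/2}T^{1324/514}+T^{6436/514}.
\]
Since $T_1^{1/514}=m^{1/3408}$, the last two terms are at most $m^{6436/3408}=m^{1609/852}$. So is the first, because $T>m^{1/8}$ and $2-475/4112<1609/852$. By H\"older's inequality,
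\[
 m^{-\epsilon}\sum_{\phi\in\G}|\lambda_\phi(m)|^2\ll T^{7/4}m^{1609/6816}\le TT_1^{3/4}m^{1609/6816}=Tm^{595/1704}.\qedhere
\]
\end{proof}

For Theorem~\ref{mainP} we also use the multiplicativity of the eigenvalues.

\begin{lemma}\label{factor}
For $(m,q)=1$ the bound
\begin{equation}\label{MZ}
 \M(m,T)\ll(mT)^\epsilon\big(T^2+TZ^2\big)
\end{equation}
holds with $Z=m^{1/8}P^{\theta/2}$. If $P\ge m^{3/4}$, it also holds with $Z=(m/P)^\theta P^\kappa$.
\end{lemma}

\begin{proof}
The Hecke relation $\lambda_j(ab)=\sum_{e\mid(a,b)}\mu(e)\lambda_j(a/e)\lambda_j(b/e)$ and \eqref{KS} give, for any $d\mid m$,
\begin{equation}\label{split}
 \M(m,T)\ll m^\epsilon(m/d)^{2\theta}\max_{e\mid d}\M(e,T).
\end{equation}

Put $D=T^4P^{4\theta}$. The first claim is $\M(m,T)\ll(mT)^\epsilon\big(T^2+(mD)^{1/4}\big)$. If $D\ge m$, this follows from \eqref{Kuz}. Otherwise the largest divisor $d\le D$ of $m$ satisfies $d>D/P$. By \eqref{split} and \eqref{Kuz},
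\[
 (mT)^{-\epsilon}\M(m,T)\ll (mP/D)^{2\theta}T^2+m^{2\theta}D^{1/2-2\theta}=2(m/D)^{2\theta}D^{1/2}.
\]
This is at most $2(mD)^{1/4}$, because $2\theta<1/4$.

Now let $P\ge m^{3/4}$. If $T\le P^{2\kappa}$, use \eqref{split} with $d=P$ and Theorem~\ref{hecke}. If $T>P^{2\kappa}$, then $T>m^{1/4}$ and \eqref{Kuz} suffices.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{mainP}]
Let $Z$ be $x^{1/4}$, $m^\kappa$, or one of the quantities in Lemma~\ref{factor}. We first show that, for $x\ge1$ and $(m,q)=1$,
\begin{equation}\label{Eq}
 \mathcal E_q(x,m)\ll X^\epsilon\big(X^{1/3}+X^{1/4}Z\big).
\end{equation}
If $m>x^2$, then $x\le X^{1/3}$ and this follows from $r(n)\ll n^\epsilon$. If $m\le x^2$, the value $\Delta=\frac12X^{-1/6}$ is admissible in Proposition~\ref{spec}. We have
\[
 (T+T_0)^{-3/2}\mathcal S(m,T)\ll(mT)^\epsilon\big(T^{1/2}+Z\big).
\]
For $Z=x^{1/4}$ this comes from Lemma~\ref{fourth}, \eqref{Kuz} and $m^{1/4}T_0^{-1/2}\le x^{1/4}$. For the other choices it comes from Lemma~\ref{fourth} together with Theorem~\ref{hecke} or Lemma~\ref{factor}. The sum over $T$ in Proposition~\ref{spec} is therefore $\ll X^\epsilon(\Delta^{-1/2}+Z)$, which gives \eqref{Eq}.

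Now apply \eqref{even}, which has $O(\log 2m)$ terms. Replacing $(x,m)$ by $(x/2^i,m/2^i)$ increases neither $X$ nor $Z$, and it preserves the condition $P\ge m^{3/4}$. The terms with $x/2^i<1$ are trivially $O(m^\epsilon)$. So \eqref{Eq} holds for $E(x,m)$ and all $m$. If $x\le m^2$, we can replace $X^\epsilon$ by $m^\epsilon$. If $x>m^2$, the bound $E(x,m)\ll m^\epsilon x^{2/3}$ is already in \cite[Cor.\,1.5]{Ch2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We need $Z\le X^{1/12}$ for some admissible $Z$. In (a), $m^\kappa\le x^{1/6}$. In (c), $m^{1/8}P^{7/128}\le(mx)^{1/12}$. In (b), if $P<m^{3/4}$ we are in case (c). Otherwise $(m/P)^{7/64}P^\kappa\le x^{7/512+7\kappa/8}\le x^{1/6}$. The last assertion is trivial for $m>x^2$, and for $m\le x^2$ it follows from $m^{1/8}\le X^{1/12}$.
\end{proof}

\section{Comparison with earlier work and final remarks}

The table lists, rounded and up to $\epsilon$, the exponent of $x$ in the bound for $E(x,m)$ for an arbitrary $m\asymp x^\alpha$.
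\begin{center}
\begin{tabular}{c|cccc}
$\alpha$&\cite{Ch2}&\cite{AH}&Theorem~\ref{main}&\eqref{RP}\\ \hline
$0.95$&$0.7359$&$0.6707$&$0.6667$&$0.6667$\\
$1$&$0.7391$&$0.6797$&$0.6746$&$0.6667$\\
$1.25$&$0.8411$&$0.7871$&$0.7807$&$0.7500$
\end{tabular}
\end{center}

Several ideas in Proposition~\ref{sieve} come from earlier work. Isolating one coefficient of a Rankin--Selberg series by positivity and twisting underlies the bounds towards the Ramanujan conjecture, see \cite{DuIw,LRS}. Large sieves obtained by duality from Rankin--Selberg $L$-functions are due to Duke and Kowalski \cite{DK}; see \cite{TZ} for an unconditional version, and \cite{Yo2,HL} for symmetric squares and cubes. Applying a functional equation and then a second large sieve to the dual sum follows Heath-Brown \cite{HB} and, in the spectral setting, Young \cite{Yo1}.

What we exploit in addition is that twenty of the twenty-five gamma factors already have parameters of size $T$. Restricting $n$ to an interval of relative length $1/Y$, with $Y<T$, therefore enlarges only five of them, and it makes the dual kernel oscillate in the spectral parameters. Without this, Lemma~\ref{basic} bounds the sixteenth moment by $m^2+T^{14}$, which leads to $\kappa=5/28$. That is already slightly better than \eqref{AH}.

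\smallskip
The natural goal is \eqref{RP} for all $x$ and $m$, and it remains open. The basic unsolved case is a prime $m$ with $x^{568/595}<m<x^2$. For $m\le x$ it would suffice to prove Theorem~\ref{hecke} with $\kappa=1/6$. Our argument cannot reach this value. The term $NT/(UY)$ of Proposition~\ref{sieve}, which comes from the poles, is at least $m^2/T$ when $N=m^2$, and this alone limits the method to $\kappa\ge9/52$. We also do not improve the exponent $2/3$ for fixed $m$, nor the range $m\le x^{2-\epsilon}$ in which \eqref{AH} gives an asymptotic formula.

Finally, Theorem~\ref{hecke} does not involve $r(n)$. We expect it to give the same improvement in the additive divisor problem \cite{Me}, but we have not carried this out.

\end{document}
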